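# Uniform finiteness for nonlinear differential equations and a proof of Yang's periodicity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. C. Yang conjectured that a transcendental entire function $f$ is periodic whenever $ff^{(k)}$ is periodic. We prove this for all $k$, together with the generalized conjecture for $f^nf^{(k)}$ with $f$ meromorphic. No assumption is made on growth, zeros or poles. These results follow from a finiteness theorem: for a large class of differential polynomials $P$, the number of transcendental entire solutions of $P[y]=h$ is bounded independently of $h$. For $P[y]=y^n(y^{(k)})^l$, the same holds for meromorphic solutions.

## 1. Introduction

"Meromorphic" means meromorphic in $\mathbb C$ unless a domain is specified. The following conjecture of C. C. Yang appears in [12].

> If $f$ is a transcendental entire function, $k\ge1$, and $ff^{(k)}$ is periodic, then $f$ is periodic.

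The *generalized Yang conjecture* makes the same assertion for $f^nf^{(k)}$ with $n\ge1$. It has been posed for both entire and meromorphic $f$; see [9, 14].

### Previous results

- Wang and Hu [12] proved Yang's conjecture for $k=1$. For the meromorphic version of this case, see Liu, Korhonen and Liu [11].
- For entire $f$ and general $k$, the conclusion was known under additional hypotheses. Liu and Yu [10] assumed a nonzero Picard exceptional value. Latreuch and Zemirni [8] treated $A(f)f^{(k)}$, with $A$ a polynomial, when $f$ has a finite Picard exceptional value. For Borel exceptional values and other sufficient conditions, see Zemirni, Laine and Latreuch [15].
- Zhao, Yang, Yang and Liao [16] proved the case $k=2$ when $ff''$ is the square of a periodic entire function.
- For $f$ with at least one pole, Mei et al. proved the generalized conjecture for even $k$, and for odd $k$ under restrictions on $n$ and the pole orders; see [14, Theorems A and B]. Yang, Zhao, Yang and Liao [14] then settled $n=1$ for functions with a pole.

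As recorded in [14] in November 2026, the original conjecture remained open for $k\ge2$.

### New results

**Theorem 1.** *Let $n,k,l\ge1$, and let $f$ be a transcendental meromorphic function, possibly entire. If $f^n(f^{(k)})^l$ has period $c\neq0$, then $f$ has period $qc$ for a positive integer $q$ bounded in terms of $n,k,l$ only.*

The case $l=1$ settles both conjectures.

For entire functions we prove more. If $P\in\mathbb C[X_0,\dots,X_k]$, write $P[y]=P(y,y',\dots,y^{(k)})$. The monomial $\prod X_i^{n_i}$ has *degree* $\sum n_i$ and *weight* $\sum in_i$. Write $P=M+Q$, where $M$ is homogeneous of degree $d\ge1$ and $\deg Q<d$. Call $P$ **admissible** if:

1. all monomials of $M$ have the same weight $w$;
2. $M(1,\dots,1)\ne0$;
3. $X_0$ divides $M$.

In particular, $P$ is admissible if it has exactly one monomial of top degree and that monomial contains $X_0$. Examples are $A(y)(y')^{n_1}\cdots(y^{(k)})^{n_k}$ for any nonconstant polynomial $A$, and $y^d+Q[y]$ with $\deg Q<d$.

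**Theorem 2.** *Let $P$ be admissible and let $f$ be transcendental and entire. If $P[f]$ has period $c\ne0$, then $f$ has period $qc$ for a positive integer $q$ bounded in terms of $P$ only.*

None of the three conditions can be dropped (Section 7). Both theorems follow from the next one, which does not involve periodicity.

**Theorem 3.** *For every admissible $P$ there is an integer $B=B(P)$ with the following properties.*

*(a) For every entire $h$, the equation $P[y]=h$ has at most $B$ transcendental entire solutions.*

*(b) If $P[y]=y^n(y^{(k)})^l$ with $n,k,l\geq1$, then for every meromorphic $h$ it has at most $B$ transcendental meromorphic solutions.*

*Proof of Theorems 1 and 2.* Put $h=P[f]$. The $B+1$ translates $f(z+jc)$, $0\le j\le B$, all solve $P[y]=h$. Two of them must coincide. ∎

### Method

This last step is the key idea of Conte and Ng [4], following Eremenko [5]: translates of a solution are again solutions, so a finiteness property forces periodicity. In those papers, finiteness comes from counting Laurent series at a pole. Entire functions have no poles, so we obtain finiteness at infinity instead.

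We find points at which many solutions are exponentially close to one another in ratio. A version of the Bombieri–Pila determinant method [3] then makes their Wronskian smaller than Jensen's formula permits. This bounds the dimension of the span of all solutions. A rescaling argument and Bézout's inequality finish the proof.

The use of limits of normalized logarithms follows Eremenko and Sodin [6]. Lemma 6(b) is a standard truncation estimate, as in [2]. Limits of the kind in Lemma 6(c) appear in [1].

### Standard results used

We use the usual Nevanlinna notation $m(r,F)$, $N(r,F)$, $T(r,F)$ and the first main theorem. We also use the lemma on the logarithmic derivative in the following form [13, Chapter 4]. If $F$ is meromorphic with $F(0)\ne0,\infty$, then for $1\le r<R$,
$$
m(r,F^{(i)}/F)\le C_{F,i}\Big(1+\log^+T(R,F)+\log R+\log^+\frac1{R-r}\Big). \tag{1}
$$
Bézout's inequality [7] implies that a finite subset of $\mathbb C^N$ defined by polynomial equations of degree at most $d$ has at most $d^N$ points.

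## 2. Two determinant estimates

**Lemma 4.** *Let $K$ be a differential field with a non-archimedean absolute value satisfying $|a'|_*\le|a|_*$, and put $\mathcal O=\{a:|a|_*\le1\}$. Let*
$$
E=\sum_{i=0}^k a_iX_i+(\text{terms of degree}\ge2)\in\mathcal O[X_0,\dots,X_k],\qquad \max_i|a_i|_*=1 .
$$
*Suppose $0<\delta<1$, and $x_1,\dots,x_L\in K$ satisfy $E[x_j]=0$ and $|x_j|_*\le\delta$. Then for all integers $b\ge1$ and $i_1,\dots,i_L\ge0$,*
$$
\Big|\det\big(x_j^{(i_s)}\big)_{s,j=1}^L\Big|_*\le\delta^{\,b(L-b^k)} .
$$

*Proof.* Let $\kappa$ be the largest index with $|a_\kappa|_*=1$. After dividing by $a_\kappa$ we may assume $a_\kappa=1$. Let $\rho<1$ be the maximum of $\delta$ and the numbers $|a_i|_*$ with $i>\kappa$.

Give the algebra $\mathcal O^L$ the maximum norm and the coordinatewise derivation, and put $x=(x_1,\dots,x_L)$. Let $\mathcal A$ be the unital $\mathcal O$-subalgebra generated by $x,x',\dots,x^{(\kappa-1)}$. We claim that
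$$
\beta:=\sup_{i\ge0}\operatorname{dist}(x^{(i)},\mathcal A)
$$
is zero. Clearly $\beta\le\delta$.

Differentiating $E[x]=0$ exactly $s$ times expresses $x^{(\kappa+s)}$ as a sum of terms of three kinds:

- $\mathcal O$-multiples of $x^{(i)}$ with $i<\kappa+s$;
- terms $ax^{(i)}$ with $|a|_*\le\rho$;
- $\mathcal O$-multiples of products of at least two factors $x^{(i)}$.

Terms of the second kind have distance at most $\rho\beta$ from $\mathcal A$. So do terms of the third kind. Indeed, for any $\beta'>\beta$, each factor is within $\min(\beta',\delta)$ of an element of $\mathcal A$, and that element has norm at most $\delta$. Replacing the factors one at a time changes the product by at most $\delta\beta'$.

Induction on $i$ and the ultrametric inequality now give $\operatorname{dist}(x^{(i)},\mathcal A)\le\rho\beta$ for all $i$. Hence $\beta=0$.

By continuity and multilinearity, it suffices to bound a determinant whose rows are $L$ distinct monomials in $x,\dots,x^{(\kappa-1)}$. At most $b^\kappa\le b^k$ such monomials have degree less than $b$, and these rows have norm at most $1$. Every other row has norm at most $\delta^b$. ∎

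The next lemma is needed only for solutions with poles.

**Lemma 5.** *Let $f_1,\dots,f_N$ be meromorphic solutions of $y^n(y^{(k)})^l=h$, and suppose $f_1$ has a pole of order $p$ at $z_0$. Then every $f_j$ has a pole of order $p$ at $z_0$, and the leading coefficients agree up to $(n+l)$-th roots of unity. If the $f_j$ are linearly independent and $N\ge13$, their Wronskian has a zero of order at least $5Np$ at $z_0$.*

*Proof.* Take $z_0=0$. The first assertion follows by comparing leading terms, since $h$ has a pole of order $(n+l)p+kl$. After multiplication by roots of unity, which preserves the equation, each $f_j$ has the form
$$
Az^{-p}\sum_{s\ge0}a_sz^s,\qquad a_0=1,
$$
with the same $A\neq0$.

Put $[x]_k=x(x-1)\cdots(x-k+1)$ and $b_s=[s-p]_k/[-p]_k$. The equation becomes
$$
\Big(\sum a_sz^s\Big)^n\Big(\sum b_sa_sz^s\Big)^l=\sum h_sz^s,
$$
where the $h_s$ do not depend on $j$. For $s\ge1$ this gives
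$$
(n+lb_s)a_s=h_s-\Phi_s(a_1,\dots,a_{s-1}),
$$
where each monomial $a_{i_1}\cdots a_{i_r}$ of $\Phi_s$ has $i_1+\dots+i_r=s$.

We have $b_s\ge0$ for $s<p+k$, and $b_s$ is strictly monotone for $s\ge p+k$. So $n+lb_s$ vanishes for at most one index $s=\rho$, and then $\rho\ge p+1$. Such an index exists, because otherwise all the normalized $f_j$ would coincide.

By induction, $a_s$ is a polynomial in $a_\rho$ of degree at most $s/\rho$, with coefficients independent of $j$. Writing $t_j$ for the value of $a_\rho$ belonging to $f_j$, we obtain
$$
f_j=\sum_{i\ge0}t_j^{\,i}G_i,
$$
where the $G_i$ are formal Laurent series, independent of $j$, of order at least $-p+i\rho$.

Expand the Wronskian multilinearly. Only terms with distinct indices $i$ survive, so its order is at least
$$
\sum_{i=0}^{N-1}(-p+i\rho)-\frac{N(N-1)}2\ \ge\ \frac{pN(N-3)}2\ \ge\ 5Np .\qquad∎
$$

## 3. Differences of subharmonic functions

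Let $D_r=\{|\zeta|<r\}$. For a real function $v\in L^1(D_2)$ whose distributional Laplacian is a finite signed measure, put
$$
\|v\|=\int_{D_2}|v|\,dA+|\Delta v|(D_2).
$$
We write $\partial=\partial/\partial\zeta$, so that $|2\partial v|=|\nabla v|$. The letter $C$ denotes absolute constants.

**Lemma 6.**

*(a) We have $\|\nabla v\|_{L^{3/2}(D_{3/2})}\le C\|v\|$. Every sequence bounded in $\|\cdot\|$ has a subsequence converging in $W^{1,3/2}_{\rm loc}(D_2)$, and $\|\cdot\|$ is lower semicontinuous under this convergence.*

*(b) For $\varepsilon,\beta>0$,*
$$
\operatorname{area}\{\zeta\in D_1:\ |v|<\varepsilon,\ |\nabla v|\ge\beta\}\le C\varepsilon\beta^{-2}\|v\|.
$$

*(c) Let $G_\nu$ be meromorphic in $D_2$ and let $\tau_\nu\to\infty$. Suppose $\tau_\nu^{-1}\log|G_\nu|$ is bounded in $\|\cdot\|$ and tends to $v$ in $W^{1,3/2}_{\rm loc}(D_2)$. Then for every $i\ge1$,*
$$
\tau_\nu^{-i}\,G_\nu^{(i)}/G_\nu\to(2\partial v)^i\quad\text{in measure on }D_1 .
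$$

*Proof.* (a) Write $v=\frac1{2\pi}\log|\cdot|*\Delta v+H$. The function $H$ is harmonic in $D_2$ with $L^1$ norm at most $C\|v\|$, so interior estimates and normality apply to it. The logarithmic kernel and its gradient lie in $L^{3/2}_{\rm loc}$. Minkowski's inequality therefore gives the bound for the potential, and the Kolmogorov–Riesz criterion gives compactness. Lower semicontinuity follows from Fatou's lemma and weak convergence of the Laplacians.

(b) Fix a smooth cutoff $\varphi\ge0$, supported in $D_{3/2}$ and equal to $1$ on $D_1$. Put $v_\varepsilon=\max(-\varepsilon,\min(v,\varepsilon))$. For smooth $v$, integration by parts gives
$$
\int_{|v|<\varepsilon}\varphi|\nabla v|^2=-\int v_\varepsilon\,(\varphi\Delta v+\nabla\varphi\cdot\nabla v)\le C\varepsilon\int_{\operatorname{supp}\varphi}(|\Delta v|+|\nabla v|).
$$
For general $v$, mollification, Fatou's lemma and (a) give $\int_{D_1\cap\{|v|<\varepsilon\}}|\nabla v|^2\le C\varepsilon\|v\|$. This implies (b).

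(c) Put $\phi_\nu=G_\nu'/G_\nu=2\partial\log|G_\nu|$. By hypothesis $\phi_\nu/\tau_\nu\to2\partial v$ in measure on $D_1$. The decomposition in (a) gives
$$
\phi_\nu(\zeta)=\sum_a\frac{\pm1}{\zeta-a}+H_\nu(\zeta).
$$
The sum runs over zeros and poles with multiplicity and has $O(\tau_\nu)$ terms. Each derivative of $H_\nu$ is $O(\tau_\nu)$ on $D_1$.

For $i\ge2$ we have $3/(2i)<1$, so
$$
\int_{D_1}\Big|\tau_\nu^{-i}\sum_a\frac{\pm1}{(\zeta-a)^i}\Big|^{3/(2i)}dA\le\tau_\nu^{-3/2}\sum_a\int_{D_1}\frac{dA}{|\zeta-a|^{3/2}}=O(\tau_\nu^{-1/2}).
$$
Hence $\tau_\nu^{-i}\phi_\nu^{(i-1)}\to0$ in measure for $i\ge2$. Finally, $G_\nu^{(i)}/G_\nu-\phi_\nu^i$ is a fixed linear combination of products $\prod_s\phi_\nu^{(i_s-1)}$ with $\sum i_s=i$ and some $i_s\ge2$. The assertion follows. ∎

## 4. Choosing test points

This section involves no differential equation. The essential point is that the constants $\varepsilon$ and $C_0$ below do not depend on $N$.

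Let $f_1,\dots,f_N$ be linearly independent meromorphic functions, not all rational, with Wronskian $W$. Assume:

**(H)** The $f_j$ have the same poles with the same orders, and at each pole of order $p$ the function $W$ has a zero of order at least $5Np$.

For entire functions (H) is vacuous. Fix an integer $d\ge1$ and put
$$
F_{j,\omega}=\omega f_j-f_1\qquad(2\le j\le N,\ \omega^d=1).
$$
Let $K$ be the field generated by the $f_j$ and all their derivatives over a countable subfield of $\mathbb C$ containing the $d$-th roots of unity. Then $K$ is a countable differential field.

**Proposition 7.** *For every $\gamma>0$ there are $\varepsilon,C_0>0$, depending only on $d$ and $\gamma$, for which the following holds. There are sequences $z_\nu\in\mathbb C$, $\sigma_\nu\in\mathbb C\setminus\{0\}$ and $\tau_\nu\to+\infty$, with $\log|\sigma_\nu|=o(\tau_\nu)$, such that:*

**(A)** *No $F\in K\setminus\{0\}$ has a zero or pole at any $z_\nu$. For each such $F$ there are $u(F)\in\mathbb R$ and $\lambda(F)\in\mathbb C$ with*
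$$
\frac{\log|F(z_\nu)|}{\tau_\nu}\to u(F),\qquad \frac{F^{(i)}(z_\nu)}{\sigma_\nu^iF(z_\nu)}\to\lambda(F)^i\quad(i\ge1).
$$

**(B)** *The number $\bar u=\max_ju(f_j)$ is at least $\varepsilon$. There is $\lambda\ne0$ such that $\lambda(f_j)=\lambda$ whenever $u(f_j)=\bar u$.*

**(C)** *$u(W)\ge N\bar u-C_0N$.*

**(D)** *At most $N/4$ pairs $(j,\omega)$ satisfy both*
$$
|u(F_{j,\omega})-\bar u|<\varepsilon\quad\text{and}\quad|\lambda(F_{j,\omega})-\lambda|\ge\gamma|\lambda| .
$$

*Proof.* After a translation, we may assume that no nonzero element of $K$ has a zero or pole at $0$.

**Step 1: an annulus.** Put $U=\log\max(1,|f_1|,\dots,|f_N|)$ and
$$
\Theta_0(s)=\frac1{2\pi}\int_0^{2\pi}U(e^{s+i\theta})\,d\theta,\qquad\Theta_1(s)=N(e^s,f_1),\qquad\Theta=\Theta_0+\Theta_1 .
$$
Both $\Theta_0$ and $\Theta_1$ are nonnegative. We have $\Delta U=\mu-2\pi\sum p_a\delta_a$, where $\mu\ge0$ and the sum is over the poles $a$, of orders $p_a$. Jensen's formula gives
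$$
\Theta(s)=U(0)+\frac1{2\pi}\int_{-\infty}^s\mu(\{|z|\le e^x\})\,dx. \tag{2}
$$
So $\Theta$ is continuous and nondecreasing. Also $T(e^s,f_j)\le\Theta(s)$ for every $j$. Since some $f_j$ is transcendental, $\Theta(s)/s\to\infty$.

For large integers $i$, choose $s_i$ with $\Theta(s_i)=2^i$. Then $s_i\to\infty$ and $s_i=o(2^i)$. The numbers $b_i=2^i(s_{i+1}-s_i)$ are unbounded, because $\sum(s_{i+1}-s_i)$ diverges. Hence $b_i\ge\max(1,b_{i-1})$ along an infinite sequence $i=i_\nu$.

For these indices put $t=s_i$, $\eta=(s_{i+1}-s_i)/10$ and $T=2^i$, suppressing $\nu$. Then $T\to\infty$ and
$$
\Theta(t-20\eta)\le\frac T2,\quad\Theta(t)=T,\quad\Theta(t+10\eta)=2T,\quad\eta\ge\frac1{10T},\quad t+10\eta=o(T). \tag{3}
$$

By (1) with $R=e^{t+10\eta}$, for each fixed $i,j$ we have $m(e^s,f_j^{(i)}/f_j)=o(T)$ for $t\le s\le t+4\eta$. Consequently
$$
T(e^{t+4\eta},F)=O_F(T)\qquad(F\in K). \tag{4}
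$$
By (H), $W$ is entire. Factoring $f_j$ out of its $j$-th column gives
$$
T(e^s,W)\le N\Theta_0(s)+o(T)\qquad(t\le s\le t+4\eta). \tag{5}
$$
Using (H) again,
$$
5N\Theta_1(t)\le N(e^t,1/W)\le NT+o(T).
$$
Thus $\Theta_1(t)\le T/4$ for large $\nu$, and (3) yields
$$
\Theta_0(t)-\Theta_0(t-20\eta)\ge T/4. \tag{6}
$$

**Step 2: a disc.** Let $\mathbb E$ denote the average over $a$ in the rectangle
$$
t-21\eta\le\operatorname{Re}a\le t+\eta,\qquad0\le\operatorname{Im}a\le2\pi,
$$
whose area is $44\pi\eta$. Put $\psi_a(\zeta)=e^{a+\eta\zeta}$. For a difference $v$ of subharmonic functions in $\mathbb C$, put $\|v\|_a=\|v\circ\psi_a\|$. Fubini's theorem gives
$$
\mathbb E\|v\|_a\le2\sup_{s\le t+3\eta}\int_0^{2\pi}|v(e^{s+i\theta})|\,d\theta+\frac\eta{11}\,|\Delta v|(\{|z|\le e^{t+3\eta}\}). \tag{7}
$$
To obtain the second term, lift $|\Delta v|$ by the exponential map to a $2\pi i$-periodic measure. Then $|\Delta(v\circ\psi_a)|(D_2)$ is the mass of the disc with centre $a$ and radius $2\eta$. By periodicity, the integral of this mass over the rectangle is at most $4\pi\eta^2$ times the mass of one period of the half-plane $\{\operatorname{Re}\le t+3\eta\}$. This argument is valid for every $\eta>0$, whether or not $\psi_a$ is injective on $D_2$.

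By (2), (3) and (7), we have $\mathbb E\|U\|_a\le CT$. By (7) and the first main theorem,
$$
\mathbb E\big\|\log|F|\big\|_a\le C\,T(e^{t+4\eta},F)+O_F(1)\qquad(F\in K\setminus\{0\}). \tag{8}
$$
In view of (4), we can choose weights $e_F>0$, independent of $\nu$, such that $\sum_Fe_F\,\mathbb E\|\log|F|\|_a\le T$ for all $\nu$. Define
$$
Z(a)=T+\|U\|_a+\frac{\|\log|W|\|_a}{N}+\frac1{dN}\sum_{j,\omega}\big\|\log|F_{j,\omega}|\big\|_a+\sum_Fe_F\big\|\log|F|\big\|_a .
$$
We have $T(e^{t+4\eta},F_{j,\omega})\le4T+\log2$. Together with (5) and (8), this gives $\mathbb EZ\le CT$ for large $\nu$, with $C$ absolute.

On the other hand, put $\tau(a)=\int_{D_1}|\nabla(U\circ\psi_a)|\,dA$. For fixed $\zeta\in D_1$, the real part of $a+\eta\zeta$ ranges over an interval containing $[t-20\eta,t]$. Hence (6) gives
$$
\mathbb E\tau\ge\frac1{44}\int_{t-20\eta}^t\int_0^{2\pi}\Big|\frac{\partial}{\partial s}U(e^{s+i\theta})\Big|\,d\theta\,ds\ge\frac{\pi T}{88}.
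$$
Therefore, for an absolute constant $C_1$ and all large $\nu$, there is a point $a_\nu$ in the rectangle with
$$
Z(a_\nu)\le C_1\tau(a_\nu). \tag{9}
$$
Set $\tau_\nu=\tau(a_\nu)$ and $\psi_\nu=\psi_{a_\nu}$. Note that $\tau_\nu\ge T/C_1$.

**Step 3: limits.** By (9), Lemma 6(a) and a diagonal argument, we may pass to a subsequence along which
$$
\tau_\nu^{-1}\,U\circ\psi_\nu\to u_*,\qquad\tau_\nu^{-1}\log|F\circ\psi_\nu|\to u_F\quad(F\in K\setminus\{0\}),
$$
both in $W^{1,3/2}_{\rm loc}(D_2)$ and almost everywhere. Then $u_*=\max(0,u_{f_1},\dots,u_{f_N})$ almost everywhere, and
$$
\int_{D_1}|\nabla u_*|\,dA=1,\qquad\|u_*\|+\frac{\|u_W\|}N+\frac1{dN}\sum_{j,\omega}\|u_{F_{j,\omega}}\|\le C_1. \tag{10}
$$

For $\zeta\in D_1$, put $z_\nu=\psi_\nu(\zeta)$ and $\sigma_\nu=\tau_\nu/(\eta z_\nu)$. By (3), $\eta/\tau_\nu\to0$ and $\log|\sigma_\nu|=o(\tau_\nu)$. The chain rule gives
$$
\sigma_\nu^{-i}F^{(i)}(z_\nu)=\prod_{s=0}^{i-1}\Big(\frac1{\tau_\nu}\frac d{d\zeta}-\frac{s\eta}{\tau_\nu}\Big)(F\circ\psi_\nu)(\zeta).
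$$
Only countably many $\zeta$ make some $z_\nu$ a zero or pole of a nonzero element of $K$. By Lemma 6(c) and another diagonal argument, (A) therefore holds for almost every $\zeta\in D_1$, with
$$
u(F)=u_F(\zeta),\qquad\lambda(F)=2\partial u_F(\zeta).
$$

Two Sobolev functions have equal gradients almost everywhere on the set where they agree. Thus, for almost every $\zeta$, the equality $u_{f_j}(\zeta)=u_*(\zeta)$ implies $\lambda(f_j)=\lambda$, where $\lambda:=2\partial u_*(\zeta)$.

**Step 4: a point.** Let $\Omega=\{\zeta\in D_1:|\nabla u_*|\ge1/(2\pi)\}$. By (10), $\int_\Omega|\nabla u_*|\ge1/2$. Hölder's inequality and Lemma 6(a) show that $\Omega$ has area at least some absolute constant $\alpha>0$. Remove three sets from $\Omega$.

- The set where $u_*<\varepsilon$. By Lemma 6(b), its area is at most $C\varepsilon$.
- The set where $u_*-u_W/N>C_0$. By (10), its area is at most $C_1/C_0$.
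- The set of points lying in more than $N/4$ of the sets
$$
E_{j,\omega}=\Big\{\zeta\in D_1:\ |u_{F_{j,\omega}}-u_*|<\varepsilon,\ \ |\nabla(u_{F_{j,\omega}}-u_*)|\ge\frac{\gamma}{2\pi}\Big\}.
$$
By Lemma 6(b) and (10), the areas of the $E_{j,\omega}$ sum to at most $C\varepsilon\gamma^{-2}dN$. So this third set has area at most $4C\varepsilon\gamma^{-2}d$.

Choose $\varepsilon$ and $C_0$, depending only on $d$ and $\gamma$, so that each of the three areas is at most $\alpha/4$. Any remaining point of $\Omega$ outside the null sets of Step 3 has $\bar u=u_*(\zeta)$ and satisfies (A)–(D). ∎

## 5. The span of the solutions has bounded dimension

Fix an admissible $P=M+Q$. Dividing the equation by a constant, we assume $M(1,\dots,1)=1$. Define
$$
\chi(s)=\sum_{i=0}^k\frac{\partial M}{\partial X_i}(1,\dots,1)\,s^i .
$$
Euler's identity gives $\chi(1)=d\ne0$. Fix $\gamma>0$ such that $\chi$ has no zero in $|s-1|<\gamma$. The constants $\varepsilon,C_0$ of Proposition 7 now depend only on $P$.

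Let $f_1,\dots,f_N$ be linearly independent solutions of $P[y]=h$, not all rational, satisfying (H). Apply Proposition 7, with the coefficients of $P$ included in $K$. Put $|0|_*=0$ and
$$
|F|_*=e^{u(F)}\qquad(F\in K\setminus\{0\}).
$$
By (A), this is a non-archimedean absolute value on $K$, equal to $1$ on nonzero constants. Since $\log|\sigma_\nu|=o(\tau_\nu)$, it also satisfies $|F'|_*\le|F|_*$.

**Lemma 8.** *For every $j$ we have $u(f_j)=\bar u$, $\lambda(f_j)=\lambda$ and $|M[f_j]|_*=e^{d\bar u}$. Moreover,*
$$
h(z_\nu)\sim f_j(z_\nu)^d(\sigma_\nu\lambda)^w. \tag{11}
$$

*Proof.* First suppose $u(f_j)=\bar u$. By (A), (B) and admissibility,
$$
M[f_j](z_\nu)\sim f_j(z_\nu)^d(\sigma_\nu\lambda)^w .
$$
So $|M[f_j]|_*=e^{d\bar u}$, whereas $|Q[f_j]|_*\le e^{(d-1)\bar u}$. Since $\bar u>0$, this proves (11) for such $j$ and shows that $|h|_*=e^{d\bar u}$.

For arbitrary $j$, we now have $e^{d\bar u}=|P[f_j]|_*\le\max(1,|f_j|_*)^d$. This forces $u(f_j)=\bar u$. ∎

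**Proposition 9.** *The number $N$ is bounded in terms of $P$ only.*

*Proof.* Assume $N\ge4$ and put $\delta=e^{-\varepsilon}$.

**Many solutions are close.** By (11), after passing to a subsequence there are $d$-th roots of unity $\omega_j$ with
$$
\omega_jf_j(z_\nu)/f_1(z_\nu)\to1 .
$$
Fix $j\ge2$ and write $F=F_{j,\omega_j}$. Then $F(z_\nu)/f_1(z_\nu)\to0$, so $u(F)\le\bar u$. Since $M[\omega_jf_j]=M[f_j]$, the equation gives
$$
M[f_1+F]-M[f_1]=Q[f_1]-Q[f_j]. \tag{12}
$$

The polynomial $\partial M/\partial X_i$ has degree $d-1$ and weight $w-i$. By (A) and Taylor's formula for $M$, the left side of (12) at $z_\nu$ equals
$$
f_1(z_\nu)^{d-1}F(z_\nu)\,\sigma_\nu^w\Big(\lambda^w\chi\big(\lambda(F)/\lambda\big)+o(1)\Big). \tag{13}
$$
The right side of (12) has $|\cdot|_*$ at most $e^{(d-1)\bar u}$. There are two cases.

- If $|\lambda(F)-\lambda|<\gamma|\lambda|$, the bracket in (13) has a nonzero limit. Hence $u(F)\le0\le\bar u-\varepsilon$.
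- If $|\lambda(F)-\lambda|\ge\gamma|\lambda|$, then $u(F)\le\bar u-\varepsilon$ unless $(j,\omega_j)$ is one of the exceptional pairs in (D).

Thus at least $N-1-N/4\ge N/2$ indices $j$ satisfy $|\omega_jf_j-f_1|_*\le\delta e^{\bar u}$. At least $N/(2d)$ of these have the same $\omega_j$. Call the corresponding solutions $g_0,\dots,g_L$, so that $L+1\ge N/(2d)$. The elements
$$
x_j=g_j/g_0-1\qquad(1\le j\le L)
$$
satisfy $|x_j|_*\le\delta$.

**The Wronskian is small.** Each $x_j$ is a zero of the differential polynomial
$$
E[x]=g_0^{-d}\big(P[g_0(1+x)]-P[g_0]\big).
$$
It has no constant term. Its coefficients lie in $\mathcal O$, because $|g_0^{(i)}|_*\le|g_0|_*$ and $|g_0|_*>1$. If $Q_e$ denotes the homogeneous part of $Q$ of degree $e$, the coefficient of $X_0$ in $E$ is
$$
g_0^{-d}\Big(d\,M[g_0]+\sum_{e<d}e\,Q_e[g_0]\Big).
$$
By Lemma 8 this has absolute value $1$. So Lemma 4 applies to $x_1,\dots,x_L$.

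Now use the identity
$$
W=g_0^N\,W(f_1/g_0,\dots,f_N/g_0),
$$
where the last factor is the Wronskian of the quotients. In that determinant, subtract the column of $g_0/g_0=1$ from the columns of $g_1/g_0,\dots,g_L/g_0$. These become the columns of $x_1,\dots,x_L$, and all entries lie in $\mathcal O$. Laplace expansion along these $L$ columns and Lemma 4 give, for every integer $b\ge1$,
$$
u(W)\le N\bar u-\varepsilon b\,(L-b^k).
$$
Comparing with (C), we get
$$
\varepsilon b\Big(\frac N{2d}-1-b^k\Big)\le C_0N .
$$
Take $b=\lceil4dC_0/\varepsilon\rceil$, which depends only on $P$. Then $N\le4d(1+b^k)$. ∎

## 6. Proof of Theorem 3

Let $S$ be the set of all entire solutions in case (a), and of all meromorphic solutions in case (b). We may assume that $S$ contains a transcendental function. Let $V$ be its linear span.

Hypothesis (H) is vacuous for entire solutions. In case (b), it holds for any $13$ or more linearly independent solutions, by Lemma 5. Proposition 9 therefore gives
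$$
N:=\dim V\le N_0,
$$
where $N_0$ depends only on $P$.

Evaluating $P[y]=h$ at points where all elements of $V$ are holomorphic shows that $S$ is an algebraic subset of $V$, defined by equations of degree at most $d$. It remains to prove that $S$ is finite. Bézout's inequality then gives the theorem with $B=d^{N_0}$.

Suppose $S$ is infinite. Then it has an irreducible component $X$ of positive dimension. Such a complex affine variety is connected and unbounded in the Euclidean topology.

### Case 1: some solution has a pole

We are in case (b). Fix a norm $\|\cdot\|_V$ on $V$. Choose $y_\nu\in S$ with $\|y_\nu\|_V\to\infty$ and $y_\nu/\|y_\nu\|_V\to v\ne0$. Outside a discrete set we have $y_\nu(z)\to\infty$, so the equation gives $y_\nu^{(k)}(z)\to0$.

Hence $y_\nu^{(k)}\to0$ in the finite-dimensional space $\{y^{(k)}:y\in V\}$. But by Lemma 5, all the $y_\nu^{(k)}$ have a pole of the same order at a common point, with leading coefficients of the same nonzero modulus. This is a contradiction.

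### Case 2: all elements of $S$ are entire

Choose a basis $f_1,\dots,f_N$ of $V$ from $S$, with $f_1\in X$. Apply Proposition 7 and Lemma 8 to this basis.

For $y$ holomorphic near $z_\nu$, put
$$
(R_\nu y)(\xi)=y(z_\nu+\xi/\sigma_\nu).
$$
We regard this as an element of $\mathbb C[[\xi]]$, with the topology of coefficientwise convergence. Property (A) says that
$$
R_\nu F/F(z_\nu)\to e^{\lambda(F)\xi}\qquad(F\in K\setminus\{0\}). \tag{14}
$$

Put $J(Y)=\max_{0\le i<N}|Y^{(i)}(0)|$ and $J_0=J(e^{\lambda\xi})$. Since $W(z_\nu)\ne0$, the map $y\mapsto J\big(R_\nu y/f_1(z_\nu)\big)$ is a norm on $V$. Its value at $f_1$ tends to $J_0$. As $X$ is connected and unbounded, for large $\nu$ there is $y_\nu\in X$ such that
$$
Y_\nu:=R_\nu y_\nu/f_1(z_\nu)\quad\text{satisfies}\quad J(Y_\nu)=J_0+1 .
$$
Pass to a subsequence along which the first $N$ coefficients of $Y_\nu$ converge.

**All coefficients converge.** Let $W_i$ be the Wronskian of $f_1,\dots,f_i$, with $W_0=1$, and put $G_i=W_i/W_{i-1}\in K\setminus\{0\}$. By the classical Frobenius factorization, $V$ is annihilated by
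$$
\Big(\frac d{dz}-\frac{G_N'}{G_N}\Big)\cdots\Big(\frac d{dz}-\frac{G_1'}{G_1}\Big).
$$
So $Y_\nu$ is annihilated by the same expression with $d/d\xi$ and $R_\nu G_i$ in place of $d/dz$ and $G_i$. By (14), the coefficients of these monic operators converge in $\mathbb C[[\xi]]$ to those of the constant-coefficient operator
$$
\mathcal L=\prod_{i=1}^N\Big(\frac d{d\xi}-\lambda(G_i)\Big).
$$
The recursion for Taylor coefficients now shows that $Y_\nu\to Y$ in $\mathbb C[[\xi]]$, with $\mathcal LY=0$. In particular, $Y$ is an entire function of exponential type, and
$$
J(Y)=J_0+1. \tag{15}
$$

**The limit equation.** Apply $R_\nu$ to the identity $P[y_\nu]=P[f_1]$ and divide by $f_1(z_\nu)^d\sigma_\nu^w$. Express the two sides in terms of $Y_\nu$ and $R_\nu f_1/f_1(z_\nu)$. A monomial of $Q$ with degree $d'<d$ and weight $w'$ acquires the factor
$$
f_1(z_\nu)^{d'-d}\sigma_\nu^{w'-w}.
$$
This tends to zero, because $u(f_1)>0$ and $\log|\sigma_\nu|=o(\tau_\nu)$. In the limit,
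$$
M[Y]=M[e^{\lambda\xi}]=\lambda^we^{d\lambda\xi}.
$$

Since $\lambda\ne0$ and $X_0$ divides $M$, the function $Y$ has no zeros. By Hadamard's theorem, $Y=Ae^{\mu\xi}$ for constants $A,\mu$. Then
$$
A^d\mu^we^{d\mu\xi}=\lambda^we^{d\lambda\xi},
$$
so $\mu=\lambda$ and $A^d=1$. Hence $J(Y)=J_0$, contradicting (15).

Thus $S$ is finite in both cases. This proves Theorem 3, and with it Theorems 1 and 2. ∎

## 7. Examples

**Each admissibility condition is needed.** In each row below, only the indicated condition fails. The function $P[f]$ is periodic, while the transcendental entire function $f$ is not.

| Condition that fails | $P[y]$ | $f$ | $P[f]$ |
|---|---|---|---|
| 1 | $y(y''+2y'+y)$ | $ze^{-z}$ | $0$ |
| 2 | $y\big(y^2y'''-3yy'y''+2(y')^3\big)$ | $e^{z^2}$ | $0$ |
| 3 | $y'$ | $z+e^z$ | $1+e^z$ |

**The multiplier $q$ can exceed the degree.** If $f$ has a pole and $ff^{(k)}$ has period $c$, then $f$ has period $2c$ [14]. This fails for entire functions.

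The lowest eigenvalue of $-d^2/dx^2+\beta\cos2x$ on $[0,\pi]$, with antiperiodic boundary conditions, depends continuously on $\beta$. It equals $1$ at $\beta=0$ and tends to $-\infty$ as $\beta\to+\infty$. So for some $\beta>0$ there is a nonzero entire function $g$ with
$$
g''=\beta\cos(2z)\,g,\qquad g(z+\pi)=-g(z).
$$
Put $f(z)=g(z)+g(z+\pi/2)$. Then $f''=\beta\cos(2z)\big(g(z)-g(z+\pi/2)\big)$. These two formulas show that $f\not\equiv0$, and that
$$
ff''=\beta\cos(2z)\big(g(z)^2-g(z+\pi/2)^2\big)
$$
has period $c=\pi/2$. Since $f(z+2c)=-f(z)$, the least possible multiplier is $q=4$.
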